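\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\title{Product representation of higher powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_{k,d}(n)$ denote the size of the largest set $A\seq[n]$ in which no product of $k$ distinct elements is a perfect $d$-th power. Fleiner, Juh\'asz, K\"ov\'er, Pach and S\'andor disproved a conjecture of Verstra\"ete by showing that $F_{6,3}(n)\sim n\log\log n/\log n$, and asked for the asymptotics of $F_{k,d}(n)$ whenever $k>d$ is a multiple of $d$. We solve this problem for all such pairs: for $m,d\ge2$,
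\[F_{md,d}(n)\sim c\,\frac{n(\log\log n)^{r-1}}{\log n},\qquad r=\left\lceil\frac{\log d}{\log m}\right\rceil .\]
The constant $c>0$ is computable, and we evaluate it in many cases.

We also prove that $n-F_{d+1,d}(n)=n/(\log n)^{\delta_d+o(1)}$, where $\delta_d$ is the exponent of the $d$-dimensional multiplication table problem. This answers another question of the same authors, and is new already for squares and cubes.
\end{abstract}

\maketitle

\section{Introduction}

In 1995 Erd\H{o}s, S\'ark\"ozy and T. S\'os \cite{ESS} studied how large a subset of $[n]$ can be if no $k$ distinct elements of it multiply to a square. We consider this question for $d$-th powers, using the notation of Fleiner, Juh\'asz, K\"ov\'er, Pach and S\'andor \cite{FJKPS}.

A set $A$ of positive integers has \emph{property $P_{k,d}$} if
\[a_1a_2\dots a_k=x^d\]
cannot be solved with distinct $a_1,\dots,a_k\in A$ and $x\in\zz$. We write $F_{k,d}(n)$ for the largest size of such a set $A\seq[n]$. The function $f_{k,d}(n)$ is defined in the same way, except that the $a_i$ may coincide, and only those solutions are tolerated in which every element is repeated a multiple of $d$ times. Thus $f_{k,d}(n)\le F_{k,d}(n)$.

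The results of \cite{ESS} on squares include the following.

\begin{theorem}[Erd\H{o}s, S\'ark\"ozy, T. S\'os]\label{thm-ess}
Let $\ell\ge1$ and $\eps>0$. Then
\begin{enumerate}
\item $F_{4\ell,2}(n)\sim\pi(n)$ and $F_{4\ell+2,2}(n)\sim\frac32\pi(n)$;
\item $\frac{n}{(\log n)^{1+\eps}}\ll n-F_{3,2}(n)\ll\frac{n}{(\log n)^{0.0579}}$.
\end{enumerate}
\end{theorem}

Verstra\"ete \cite{Ver} replaced the squares by the values of a polynomial. He obtained asymptotic formulas for a class of polynomials, and showed that $F_{k,d}(n)$ has order $\pi(n)$ if $d\mid k$ and $k\ge d^2$. For $d$-th powers, his general conjecture reads as follows.

\begin{conjecture}[Verstra\"ete]\label{conj-ver}
For all $k$ and $d$, one of the ratios $F_{k,d}(n)/n$ and $F_{k,d}(n)/\pi(n)$ has a finite positive limit.
\end{conjecture}

The case of cubes was investigated in \cite{FJKPS}, where a counterexample was found.

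\begin{theorem}[Fleiner, Juh\'asz, K\"ov\'er, Pach, S\'andor]\label{thm-fjkps}
Let $\eps>0$. Then
\begin{enumerate}
\item $F_{6,3}(n)\sim\frac{n\log\log n}{\log n}$;
\item $\frac{n}{(\log n)^{2+\eps}}\ll n-F_{4,3}(n)\le n-f_{4,3}(n)\ll\frac{n}{(\log n)^{0.1379}}$.
\end{enumerate}
\end{theorem}

That paper also gives the main term of $F_{k,3}(n)$ for the larger multiples $k$ of $3$, and it ends with two questions on $d\ge4$. One asks whether $f_{d+1,d}(n)\sim n$. The other asks whether, for every multiple $k>d$ of $d$, the function $F_{k,d}(n)$ is asymptotic to a constant times $\pi_r(n)$ for some $r$. Here $\pi_r(n)$ counts the integers up to $n$ with exactly $r$ prime factors, so that by Landau's theorem
\begin{equation}\label{landau}
\pi_r(n)\sim\frac{n(\log\log n)^{r-1}}{(r-1)!\,\log n}.
\end{equation}

Later Tao \cite{Tao} proved that $n-F_{k,2}(n)\gg n$ for $k\ge4$, and sketched the extension to $F_{k,d}$ with $k\ge d+2$. Yang and Zhao \cite{YZ} found the asymptotics of $n-F_{2,d}(n)$ for $d\ge3$. Pach and S\'andor \cite{PS} treated the variant in which the number of factors is unrestricted, and Lee, Yip and Yoo \cite{LYY} studied a finite field analogue of Verstra\"ete's conjecture. To our knowledge, the two questions above have remained open. We answer both affirmatively. Our main result is Theorem~\ref{thm-main}.

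We start with $k=d+1$. Put
\[\beta=\frac{d-1}{\log d},\qquad \delta_d=\beta\log\beta-\beta+1,\]
and note that $1<\beta<d$ and $\delta_d>0$.

\begin{theorem}\label{thm-d+1}
For every $d\ge2$ and $\eps>0$ we have
\[\frac{n}{(\log n)^{\delta_d+\eps}}\ll_\eps n-F_{d+1,d}(n)\le n-f_{d+1,d}(n)\ll\frac{n(\log\log n)^d}{(\log n)^{\delta_d}}.\]
\end{theorem}

In particular, the correct exponents in Theorem~\ref{thm-ess}~(2) and Theorem~\ref{thm-fjkps}~(2) are $\delta_2=0.0860\dots$ and $\delta_3=0.2701\dots$. The number $\delta_d$ is the exponent of $\log n$ in the $d$-dimensional multiplication table problem, solved by Ford \cite{Ford} for $d=2$ and by Koukoulopoulos \cite{Kou} in general.

Now let $k=md$, where $m,d\ge2$. We use the parameters
\begin{equation}\label{param}
r=\left\lceil\frac{\log d}{\log m}\right\rceil,\qquad t=\left\lfloor\frac{m^r}{d}\right\rfloor,\qquad s=\left\lceil\frac mt\right\rceil-1 .
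\end{equation}
Call a finite set $C\seq\zz^+$ \emph{good} if there are no integers $0\le\mu_c\le m^r$ $(c\in C)$ such that $\sum\mu_c=k$ and $\prod c^{\mu_c}$ is a $d$-th power. We will see that the largest good sets have $s$ elements. For $1\le i\le s$, let $\nu_i$ be the least integer such that $[\nu_i]$ contains a good set of size $i$.

\begin{theorem}\label{thm-main}
For all $m,d\ge2$ and $k=md$ there is a computable constant $c_{k,d}\ge1$ such that
\[F_{k,d}(n)=(c_{k,d}+o(1))\,\pi_r(n),\qquad r=\left\lceil\frac{\log d}{\log m}\right\rceil .\]
Moreover,
\begin{equation}\label{cbounds}
\sup_{C\text{ good}}\ \sum_{c\in C}\frac1c\ \le\ c_{k,d}\ \le\ \sum_{i=1}^s\frac1{\nu_i}.
\end{equation}
\end{theorem}

So among the multiples $k>d$ of $d$, Conjecture~\ref{conj-ver} fails exactly for $k<d^2$, and every power of $\log\log n$ occurs. The proof expresses $c_{k,d}$, with error $O(1/N)$, as the optimum $\gamma_N$ of an explicit finite problem. We do not have a closed formula in general, but the two sides of \eqref{cbounds} often agree.

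\begin{corollary}\label{cor}
We have $c_{k,d}=1+\frac12+\dots+\frac1s$ if and only if $[s]$ is good, which is the case whenever $s\le3$ or $sm^r<k$. If $s=4$ and $[4]$ is not good, then $c_{k,d}=\frac{61}{30}$. In particular, with $r$ as in \eqref{param},
\begin{enumerate}
\item $F_{2d,d}(n)\sim\pi_r(n)$;
\item $F_{3d,d}(n)\sim\frac32\pi_r(n)$ if $3^r<2d$, and $F_{3d,d}(n)\sim\pi_r(n)$ otherwise;
\item $F_{4d,d}(n)\sim\frac{11}6\pi_r(n)$ if $4^r<2d$, and $F_{4d,d}(n)\sim\pi_r(n)$ otherwise;
\item $F_{md,d}(n)\sim\left(1+\frac12+\dots+\frac1{m-1}\right)\pi_r(n)$ if $d=m^r$.
\end{enumerate}
\end{corollary}

The corollary evaluates $c_{k,d}$ whenever $k\le5d$ or $d\le3$. Theorem~\ref{thm-fjkps}~(1) is the case $d=3$ of (1).

Several ideas below come from earlier work. Erd\H{o}s \cite{Erd-mult} used complete multipartite hypergraphs to bound sets in which every integer has few representations as a product of two elements. His theorem gives the upper bound in Corollary~\ref{cor}~(1), as observed in \cite{FJKPS} for $d=3$. Our construction extends the one in \cite{Erd-mult,FJKPS}, which uses integers close to $n$ with prime factors of very different sizes. The main new step is Lemma~\ref{lem-blocks}, which forces every solution in our set to be $r$-partite and so makes the problem local. In Theorem~\ref{thm-d+1} we use the same type of solutions as \cite{ESS,FJKPS}. We choose them at random as in \cite{Tao}, and count factorizations in the spirit of \cite{Ford,Kou}.

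\medskip
\textbf{Notations.} For real $n\ge1$ we write $[n]=\{1,\dots,\lfloor n\rfloor\}$, and $T=\log\log n$. We always assume that $n$ is large in terms of all fixed parameters. The constants implied by $O$ and $\ll$ may depend on $k$ and $d$; any further dependence is shown by a subscript. The numbers of prime factors of $a$ with and without multiplicity are $\Omega(a)$ and $\omega(a)$. The squarefull part of $a$ is the product of the prime powers $p^\alpha\,\|\,a$ with $\alpha\ge2$. For a vector $\bx$ we denote the sum of its coordinates by $|\bx|$.

\section{Combinatorial and arithmetic lemmas}

In Lemmas~\ref{lem-box}--\ref{lem-tail} we have $k=md$, and $r,t,s$ are given by \eqref{param}. Since $m^{r-1}<d\le m^r$, we have $1\le t<m$. Also, $s$ is the largest integer with $st<m$, so $1\le s<m$. The following inequality will be crucial:
\begin{equation}\label{half}
sm^r<s(t+1)d\le2std<2k .
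\end{equation}

A \emph{box} in a $D$-partite $D$-uniform hypergraph is a choice of $m$ vertices from each part such that all $m^D$ transversals are edges.

\begin{lemma}\label{lem-box}
Let $D\ge2$ and $N_1,\dots,N_D\ge1$. A $D$-partite $D$-uniform hypergraph with parts of size at most $N_1,\dots,N_D$ and without a box has
\[O_D\left(N_1\cdots N_D\,(\min N_i)^{-1/m^{D-1}}\right)\]
edges.
\end{lemma}

\begin{proof}
By a theorem of Erd\H{o}s \cite{Erd-hyp}, such a hypergraph with parts of equal size $v$ has $O_D(v^{D-1/m^{D-1}})$ edges. In general, add isolated vertices so that the parts have sizes $\lfloor N_i\rfloor$, and choose $v=\min\lfloor N_i\rfloor$ vertices at random from each part. Every edge survives with probability at least $v^D/(N_1\cdots N_D)$, and the bound follows.
\end{proof}

Let $V_1,\dots,V_r$ be disjoint sets. A \emph{configuration} is a set of $k$ tuples $(c,v_1,\dots,v_r)\in\zz^+\times V_1\times\dots\times V_r$ such that the product of the first entries is a $d$-th power, and each element of each $V_i$ occurs in a number of tuples divisible by $d$. In a configuration, each of the last $r$ coordinates takes at most $m$ values.

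\begin{lemma}\label{lem-good}
\begin{enumerate}
\item Suppose that $|V_i|\ge m$ for every $i$. A finite set $C\seq\zz^+$ is good if and only if $C\times V_1\times\dots\times V_r$ contains no configuration.
\item A good set has at most $s$ elements. The set consisting of $1$ and the first $s-1$ primes is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a configuration each $c$ occurs at most $m^r$ times, so its existence shows that $C$ is not good. Conversely, suppose that the integers $\mu_c$ show that $C$ is not good. Identify $m$ elements of each $V_i$ with $\zz_m$. List the elements of $\zz_m^r$ coset by coset with respect to the subgroup generated by $(1,\dots,1)$, and repeat this list periodically. The first $k=md$ terms form $d$ full cosets, so each residue occurs exactly $d$ times in each coordinate. Cut these $k$ terms into consecutive segments of lengths $\mu_c$, and give the terms of each segment the corresponding first entry $c$. Any $m^r$ consecutive terms are distinct, so we obtain a configuration.

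(2) If $|C|>s$, then $|C|t\ge m$. So $m$ is a sum of integers $0\le\mu'_c\le t$ $(c\in C)$, and $\mu_c=d\mu'_c$ shows that $C$ is not good. If $C$ consists of $1$ and $s-1$ primes, then $\mu_c$ must be divisible by $d$ for each prime $c$, and hence also for $c=1$. Then $\sum\mu_c\le std<k$.
\end{proof}

Next we define the finite problem which determines $c_{k,d}$. For an integer $N>r$ put
\[\lambda=1+\frac1N,\qquad H=N^2,\qquad W=N^3 .\]
A \emph{cell} is a pair $(\bx,h)$ with $\bx\in[W]^{r-1}$ and $h\in\{0,\dots,H\}$. (If $r=1$, then $\bx$ is the empty vector.) A \emph{pattern} $\chi$ assigns to each cell a set $\chi(\bx,h)\seq[\lambda^h]$, and its \emph{weight} is
\[w(\chi)=\sum_{(\bx,h)}\frac{|\chi(\bx,h)|}{W^{r-1}N\lambda^h}.\]
Take pairwise disjoint sets $V_{i,x}$ $(1\le i<r,\ x\in[W])$ and $V_{r,y}$ $(0\le y\le(r-1)W+H)$. The \emph{blow-up} of $\chi$ on these sets is
\[\bigcup_{(\bx,h)}\chi(\bx,h)\times V_{1,x_1}\times\dots\times V_{r-1,x_{r-1}}\times V_{r,|\bx|+h}.\]
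We call $\chi$ \emph{admissible} if its blow-up on sets of size $m$ contains no configuration. The same then holds for sets of any size, because a configuration uses at most $m$ elements of each of them. Let $\gamma_N$ be the largest weight of an admissible pattern.

By Lemma~\ref{lem-good}, each value of an admissible pattern is a good set and has at most $s$ elements. As $\sum_{h\ge0}1/(N\lambda^h)=\lambda\le2$, we have $\gamma_N\le2s$.

The next lemma is the key to the lower bound in Theorem~\ref{thm-main}.

\begin{lemma}\label{lem-blocks}
Let a set $V$ be partitioned into blocks, and let $e_1,\dots,e_k\in V^r$ be a list of tuples with the following properties:
\begin{enumerate}[(i)]
\item the entries of each tuple lie in $r$ different blocks;
\item no tuple is listed more than $s$ times;
\item each element of $V$ occurs in none or in at least $d$ members of the list;
\item for $1\le i\le r$, if two members agree in all positions after the $i$-th, then their $i$-th entries lie in the same block.
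\end{enumerate}
Then all members of the list meet the same $r$ blocks.
\end{lemma}

\begin{proof}
Delete the elements of $V$ which do not occur in the list, and let $b$ be the number of nonempty blocks. Let $\theta_Bk$ be the number of members meeting the block $B$. By (i) and (iii),
\[\sum_B\theta_B=r,\qquad |B|\le\theta_Bk/d=\theta_Bm .\]

Generate $v_r,v_{r-1},\dots,v_1$ at random in this order. As long as the entries chosen so far form the end of some member, (iv) prescribes the block of the next entry, and we choose this entry uniformly from that block. Otherwise we stop. The tuple $e_j$ is produced with probability $\prod|B|^{-1}$, where $B$ runs over the blocks met by $e_j$. Hence (ii) gives
\[s\ \ge\ \sum_{j=1}^k\ \prod_{B\text{ meets }e_j}\frac1{|B|}\ \ge\ \frac1{m^r}\sum_{j=1}^k\ \prod_{B\text{ meets }e_j}\frac1{\theta_B}.\]
Since $\theta_B\le1$, the last product is at least $1+\sum(\theta_B^{-1}-1)$, the sum being over the same blocks. Therefore
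\[sm^r\ \ge\ k+\sum_B\theta_Bk\left(\frac1{\theta_B}-1\right)=k(1+b-r).\]
By \eqref{half}, this forces $b=r$.
\end{proof}

We turn to the arithmetic lemmas. Besides \eqref{landau}, the Prime Number Theorem and Mertens' estimates, we use two standard bounds \cite[Chapters II.6 and III.5]{Ten}. For fixed $z>0$ and $x\ge2$,
\begin{equation}\label{omega}
\sum_{a\le x}z^{\omega(a)}\ll_z x(\log x)^{z-1}.
\end{equation}
For $x,y\ge2$, the number $\Psi(x,y)$ of integers up to $x$ without a prime factor above $y$ satisfies
\begin{equation}\label{smooth}
\Psi(x,y)\ll x\exp\left(-\frac{\log x}{2\log y}\right).
\end{equation}

If $\Omega(a)\ge r$, we write $a=c(a)\,p_1\cdots p_r$, where $p_1\le\dots\le p_r$ are the $r$ largest prime factors of $a$, counted with multiplicity.

\begin{lemma}\label{lem-tail}
Let $A\seq[n]$ have property $P_{k,d}$, and let $L\ge2$. The number of $a\in A$ with $\Omega(a)\ge r$ and $c(a)>L$ is $O(\pi_r(n)/\log L)$.
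\end{lemma}

\begin{proof}
Classify these elements by the integers $j_0,\dots,j_r$ for which $2^{j_0}\le c(a)<2^{j_0+1}$ and $2^{j_i}\le p_i<2^{j_i+1}$. Then $j_0\ge\lfloor\log_2L\rfloor\ge1$, $1\le j_1\le\dots\le j_r$, and $j_0+\dots+j_r\le X:=\lfloor\log_2n\rfloor$.

The tuples $(c(a),p_1,\dots,p_r)$ of one class are the edges of an $(r+1)$-partite hypergraph. It has no box. Indeed, the $m>s$ first entries of a box do not form a good set, so by Lemma~\ref{lem-good} the box would contain a configuration. This would give $k$ distinct elements of $A$ whose product is a $d$-th power.

No prime factor of $c(a)$ exceeds $p_1$. By \eqref{smooth} and Chebyshev's bound, the parts have size at most
\[N_0=K2^{j_0}e^{-j_0/(4j_1)},\qquad N_i=K2^{j_i}/j_i\quad(1\le i\le r),\]
where $K\ge2$ is an absolute constant. Note that $N_i\ge2^{j_i/2}$ for $0\le i\le r$. By Lemma~\ref{lem-box}, the size of the class is
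\[\ll\frac{2^{j_0+\dots+j_r}}{j_1\cdots j_r}\,e^{-j_0/(4j_1)}\,2^{-\min(j_0,j_1)/(2m^r)}\le\frac{2^{j_0+\dots+j_r}}{j_1\cdots j_r}\,e^{-\eta\sqrt{j_0}}\]
for some $\eta=\eta(k,d)>0$, because one of $j_0/j_1$ and $\min(j_0,j_1)$ is at least $\sqrt{j_0}$.

If $j_1+\dots+j_r=u$, then $j_r\ge u/r$. So the sum of $1/(j_1\cdots j_r)$ over these tuples is $O(T^{r-1}/u)$ for $u\le X$. Hence the classes with a given $j_0<X$ contribute
\[\ll2^{j_0}e^{-\eta\sqrt{j_0}}\,T^{r-1}\sum_{u\le X-j_0}\frac{2^u}u\ll e^{-\eta\sqrt{j_0}}\,\frac{2^XT^{r-1}}{X-j_0}\ll(1+j_0)e^{-\eta\sqrt{j_0}}\,\pi_r(n).\]
Summing over $j_0\ge\lfloor\log_2L\rfloor$ finishes the proof.
\end{proof}

The last two lemmas are needed for Theorem~\ref{thm-d+1}.

\begin{lemma}\label{lem-table}
Let $K>0$. The number of $a\le n$ which are products of $d$ pairwise coprime integers lying between $n^{1/d}(\log n)^{-K}$ and $n^{1/d}(\log n)^K$ is $O_K(nT^d(\log n)^{-\delta_d})$.
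\end{lemma}

\begin{proof}
By \eqref{omega}, the number of $a\le n$ with $\omega(a)>\beta T$ is
\[\ll\beta^{-\beta T}n(\log n)^{\beta-1}=n(\log n)^{-\delta_d}.\]
Put $z=\beta/d<1$. Each remaining number $a=g_1\cdots g_d$ satisfies $z^{-\beta T}\prod z^{\omega(g_i)}\ge1$. We can cover the tuples $(g_1,\dots,g_d)$ by $O_K(T^d)$ dyadic ranges $G_i\le g_i<2G_i$ with $G_1\cdots G_d\le n$. By \eqref{omega}, each range contributes
\[\ll z^{-\beta T}n(\log n)^{d(z-1)}=n(\log n)^{-\delta_d},\]
where we used $\beta\log d=d-1$.
\end{proof}

\begin{lemma}\label{lem-random}
Let $\eps>0$. There are random integers $a_1,\dots,a_{d+1}\in[n]$ and an event $E$ with $\PP(E)\ge\frac12$ such that
\begin{enumerate}
\item on $E$, the $a_i$ are distinct and their product is a $d$-th power;
\item $\PP(E\text{ and }a_i=a)\ll_\eps(\log n)^{\delta_d+\eps}/n$ for all $i$ and $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
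Fix an integer $R$ which is large in terms of $d$ and $\eps$, and put $\ell=Rd/\beta$ and $Y=n^{1/d}$. Let $Q_j$ be the set of primes $q$ with $e^{j\ell}<\log q\le e^{(j+1)\ell}$. Then
\[\sigma_j:=\sum_{q\in Q_j}\frac1q=\ell+O(e^{-j\ell})\ge1\qquad(j\ge1).\]
Let $J$ be the largest integer with $2Re^{(J+1)\ell}\le\frac13\log Y$, so that $J=T/\ell+O_R(1)$.

For each \emph{slot} $(i,j,\rho)\in[d+1]\times[J]\times[R]$ choose a prime $q_{i,j,\rho}\in Q_j$ independently, taking $q$ with probability $1/(\sigma_jq)$. Put $b_i=\prod_{j,\rho}q_{i,j,\rho}$, and note that $b_i\le Y^{1/3}$. Then choose $p_i$ uniformly among the primes in $(Y/(2b_i),Y/b_i]$, independently for each $i$. Set
\[g_i=b_ip_i,\qquad a_i=\prod_{i'\ne i}g_{i'}\le n .\]
Let $E_0$ be the event that all the chosen primes are distinct. Its complement has probability $O(R^2\sum_{q>\exp(e^\ell)}q^{-2})+o(1)$, so $\PP(E_0)\ge\frac34$ for large $R$. On $E_0$ the $a_i$ are distinct, and their product is $(g_1\cdots g_{d+1})^d$.

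Let $\mathcal D$ be the set of possible squarefree values of $g_i$, and let $\xi$ be the largest probability of such a value. By the Prime Number Theorem,
\[\xi\ll\frac{\log n}{Y}\prod_{j=1}^J\frac{R!}{\sigma_j^R}\ll_R\frac{\log n}Y\left(\frac{R!}{\ell^R}\right)^J .\]
We have $R!/\ell^R\le eR\,(\beta/(ed))^R$ and $dJ=\beta T/R+O_R(1)$. Hence
\begin{equation}\label{xi}
\xi^d\ll_R\frac{(\log n)^{d+\beta\log(\beta/(ed))+\beta\log(eR)/R}}n\le\frac{(\log n)^{\delta_d+\eps/2}}n .
\end{equation}
Let $\tau_{\mathcal D}(a)$ be the number of ordered $d$-tuples from $\mathcal D$ with product $a$. Then $\PP(E_0\text{ and }a_i=a)\le\tau_{\mathcal D}(a)\xi^d$. We claim that
\begin{equation}\label{tau}
\EE\left(1_{E_0}\tau_{\mathcal D}(a_i)\right)\ll J^{d-1}.
\end{equation}
Given this, let $E$ be the event that $E_0$ holds and $\tau_{\mathcal D}(a_i)\le KJ^{d-1}$ for all $i$, with a large constant $K$. By Markov's inequality $\PP(E)\ge\frac12$, and (2) follows from \eqref{xi}.

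By symmetry it suffices to prove \eqref{tau} for $a_{d+1}=g_1\cdots g_d$. Each element of $\mathcal D$ has exactly one prime factor above $Y^{1/2}$. So on $E_0$, any factorization of $a_{d+1}$ into $d$ elements of $\mathcal D$ is, up to order, of the form $\prod_i(b_i^\phi p_i)$. Here $\phi$ is a map from the slots in $[d]\times[J]\times[R]$ to $[d]$, and $b_i^\phi$ is the product of the primes in the slots sent to $i$. Since $\mathcal D\seq(Y/2,Y]$, we must have
\begin{equation}\label{balance}
|\log b_i^\phi-\log b_i|<\log2\qquad(1\le i\le d).
\end{equation}
Thus it is enough to bound the sum over all $\phi$ of the probability of \eqref{balance}.

Fix $\phi$, and view the slot $(i,j,\rho)$ as an edge of level $j$ joining $i$ to $\phi(i,j,\rho)$. Let $\mathcal K_j$ be the partition of $[d]$ into the components formed by the edges of level at least $j$. Put $\kappa_j=d-|\mathcal K_j|$, so that $\kappa_{J+1}=0$. Going down from level $J$, we can select a forest with exactly $\kappa_j-\kappa_{j+1}$ edges of level $j$ for each $j$. Condition on the primes in all the other slots. With $\mathbf e_1,\dots,\mathbf e_d$ denoting the standard basis, we have
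\[(\log b_i^\phi-\log b_i)_{i\in[d]}=\sum_{(i,j,\rho)}(\log q_{i,j,\rho})\,(\mathbf e_{\phi(i,j,\rho)}-\mathbf e_i),\]
and the vectors belonging to the edges of a forest are linearly independent. So \eqref{balance} confines the logarithm of the prime in each selected slot to a fixed interval of length $O(1)$. For a slot of level $j$ this has probability $O(e^{-j\ell})$ by Chebyshev's bound. At most $d-1$ slots are selected, so \eqref{balance} has probability
\[\ll\exp\Big(-\ell\sum_{j=1}^Jj(\kappa_j-\kappa_{j+1})\Big)=\exp\Big(-\ell\sum_{j=1}^J\kappa_j\Big).\]

On the other hand, $\phi(i,j,\rho)$ lies in the same class of $\mathcal K_j$ as $i$. By convexity, $Rx\log x\le\ell(x-1)$ for $1\le x\le d$, as equality holds at both endpoints. Hence the number of maps $\phi$ with given $\mathcal K_1,\dots,\mathcal K_J$ is at most
\[\prod_{j=1}^J\prod_{B\in\mathcal K_j}|B|^{R|B|}\le\exp\Big(\ell\sum_{j=1}^J\kappa_j\Big).\]
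So each sequence of partitions contributes $O(1)$. Such a sequence changes at most $d-1$ times, so there are $O(J^{d-1})$ of them. This proves \eqref{tau}.
\end{proof}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem~\ref{thm-d+1}]
For the lower bound, let $A\seq[n]$ have property $P_{d+1,d}$, and apply Lemma~\ref{lem-random}. On $E$ some $a_i$ lies outside $A$, so
\[\frac12\le\sum_{i=1}^{d+1}\sum_{a\in[n]\setminus A}\PP(E\text{ and }a_i=a)\ll_\eps(n-|A|)\,\frac{(\log n)^{\delta_d+\eps}}n .\]

For the upper bound, put $Z=(\log n)^{2\delta_d}$. Remove from $[n]$ the integers below $n/Z$ and those whose squarefull part exceeds $Z$. This removes $O(n/\sqrt Z)$ integers. Suppose that the product of some remaining integers $a_1,\dots,a_{d+1}$, not necessarily distinct, is a $d$-th power. Let $q\le Z^{d+1}$ be the product of their squarefull parts, and let $b_i$ be the largest divisor of $a_i$ coprime to $q$. Then $b_i$ is squarefree and $a_i/b_i$ divides $q$, so $n/Z^{d+2}\le b_i\le n$.

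The product $b_1\cdots b_{d+1}$ is a $d$-th power, so each of its prime factors divides exactly $d$ of the $b_i$. Let $y$ be the product of these primes, and put $g_i=y/b_i$. The $g_i$ are pairwise coprime, their product is $y$, and $g_i/g_j=b_j/b_i\le Z^{d+2}$. Therefore
\[a_1=\left(\frac{a_1}{b_1}\,g_2\right)g_3\cdots g_{d+1}\]
is a product of $d$ pairwise coprime factors, each within a factor $Z^{O(1)}$ of $n^{1/d}$. By Lemma~\ref{lem-table}, removing $O(nT^d(\log n)^{-\delta_d})$ further integers destroys all solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix a large integer $N$, and let $\lambda,H,W,\gamma_N$ be as in Section~2. We will show that
\begin{equation}\label{sandwich}
\gamma_N-O\left(\frac1N\right)\le\liminf_{n\to\infty}\frac{F_{k,d}(n)}{\pi_r(n)}\le\limsup_{n\to\infty}\frac{F_{k,d}(n)}{\pi_r(n)}\le\gamma_N+O\left(\frac1N\right),
\end{equation}
with effective constants independent of $N$. Letting $N\to\infty$, it follows that the limit $c_{k,d}$ exists and that $c_{k,d}=\gamma_N+O(1/N)$. In particular, it is computable.

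We begin by dividing the primes into short intervals. Let $I_j$ be the set of primes in $(\lambda^{j-1},\lambda^j]$, and let $I'_y$ be the set of primes in $(n\lambda^{-y-1},n\lambda^{-y}]$. For an integer $u$ with $T\le u\le(\log n)/T$, the $u$-th \emph{window} is $\bigcup_{x\in[W]}I_{uW+x}$. Let $\mathcal U$ be the set of vectors $\bu=(u_1,\dots,u_{r-1})$ of such integers with $u_1<\dots<u_{r-1}$. (If $r=1$, then $\mathcal U$ contains only the empty vector.) For $\bu\in\mathcal U$ put
\[V^{\bu}_{i,x}=I_{u_iW+x}\quad(1\le i<r,\ x\in[W]),\qquad V^{\bu}_{r,y}=I'_{W|\bu|+y}\quad(0\le y\le(r-1)W+H).\]
The primes in the windows are $n^{o(1)}$, while those in $V^{\bu}_{r,y}$ are $n^{1-o(1)}$. So for a given $\bu$ these sets are disjoint. Their sizes and their least elements tend to infinity uniformly; in particular, all their elements exceed $\lambda^{H+r}$.

For a cell $(\bx,h)$, let $\mathcal P(\bu,\bx,h)$ be the set of products $P=p_1\cdots p_r$ with $p_i\in V^{\bu}_{i,x_i}$ for $i<r$ and $p_r\in V^{\bu}_{r,|\bx|+h}$. These sets are pairwise disjoint, and their elements satisfy
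\begin{equation}\label{range}
n\lambda^{-h-r}<P\le n\lambda^{-h}.
\end{equation}
By the Prime Number Theorem, uniformly in the above ranges,
\[|I_{uW+x}|\sim\frac{\lambda^{uW+x}}{uW(N+1)\log\lambda},\qquad |V^{\bu}_{r,y}|\sim\frac{n\lambda^{-W|\bu|-y}}{(N+1)\log n}.\]
Hence, writing $M_{\bu}=n/(u_1\cdots u_{r-1}\log n)$, we have
\begin{equation}\label{count}
|\mathcal P(\bu,\bx,h)|=\left(1+O\left(\frac1N\right)\right)\frac{M_{\bu}}{W^{r-1}N\lambda^h}.
\end{equation}
As $\sum1/u\sim T$ and $\sum1/u^2=O(1)$, formula \eqref{landau} gives
\begin{equation}\label{total}
\sum_{\bu\in\mathcal U}M_{\bu}\sim\pi_r(n).
\end{equation}

\medskip
\emph{The upper bound.} Since $\pi_r(n\lambda^{-r})=(1+O(1/N))\pi_r(n)$, it suffices to bound the size of a set $A\seq[n\lambda^{-r}]$ with property $P_{k,d}$ by $(\gamma_N+O(1/N))\pi_r(n)$.

Put $L=\lambda^{H/2}$, so that $\log L\gg N$. Discard the $o(\pi_r(n))$ elements of $A$ with $\Omega(a)<r$. By Lemma~\ref{lem-tail} we may also discard those with $c(a)>L$, at the cost of $O(\pi_r(n)/N)$. The others have the form $a=cP$, where $c\le L$, $P=p_1\cdots p_r$ and $p_1\le\dots\le p_r$. The number of these with $P\le n\lambda^{-H}$ is at most $L\pi_r(n\lambda^{-H})\ll\pi_r(n)/N$, and we discard them too.

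Next, we discard the elements for which $p_1,\dots,p_{r-1}$ do not lie in $r-1$ different windows. As $p_1\cdots p_{r-1}\le n^{1-1/r}$, there are $O(n/(p_1\cdots p_{r-1}\log n))$ choices for $p_r$. The sum of $1/p$ over the primes $p\le n$ outside the windows is $O_N(\log T)$. The sum of $1/(pp')$ over the pairs in a common window is $O(\sum1/u^2)=O(1)$. So we lose only $o(\pi_r(n))$ elements.

For a remaining element, $p_1,\dots,p_{r-1}$ determine $\bu$ and $\bx$. Define the integer $h$ by $p_r\in I'_{W|\bu|+|\bx|+h}$. Then \eqref{range} holds, and $n\lambda^{-H}<P\le n\lambda^{-r}$ gives $0<h<H$. Thus $P\in\mathcal P(\bu,\bx,h)$ and $c\le n\lambda^{-r}/P<\lambda^h$. Let $A_{\bu}$ be the set of remaining elements belonging to $\bu$.

Fix $\bu$, and pick one prime uniformly and independently from each of the sets $V^{\bu}_{i,x}$ and $V^{\bu}_{r,y}$. For each cell this selects a uniformly distributed $P\in\mathcal P(\bu,\bx,h)$. We obtain a random pattern by setting
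\[\chi(\bx,h)=\{c\le\lambda^h:\ cP\in A\}.\]
By \eqref{count},
\[|A_{\bu}|\le\sum_{(\bx,h)}|\mathcal P(\bu,\bx,h)|\cdot\EE|\chi(\bx,h)|=\left(1+O\left(\frac1N\right)\right)M_{\bu}\,\EE w(\chi).\]

Let $\chi_0$ be a pattern which is not admissible. The choices of primes giving $\chi=\chi_0$ are the edges of a multipartite hypergraph, whose parts are the $O_N(1)$ sets $V^{\bu}_{i,x}$ and $V^{\bu}_{r,y}$. Suppose that it has a box. Then $cv_1\cdots v_r\in A$ for every tuple $(c,v_1,\dots,v_r)$ in the blow-up of $\chi_0$ on the $m$-element sets forming the box. Different tuples give different integers, since $c<v_1<\dots<v_r$ and the $v_i$ are primes. The blow-up contains a configuration, which contradicts property $P_{k,d}$. So there is no box, and Lemma~\ref{lem-box} shows that $\PP(\chi=\chi_0)=o(1)$, uniformly in $\bu$.

The number of patterns and their weights are bounded in terms of $N$. Hence $\EE w(\chi)\le\gamma_N+o(1)$. Summing over $\bu$ and using \eqref{total}, we get the upper bound in \eqref{sandwich}.

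\medskip
\emph{The lower bound.} Take an admissible pattern of weight $\gamma_N$, and replace its value by the empty set in every cell with some $x_i>W-H$. The new pattern $\chi$ is admissible, and $w(\chi)\ge\gamma_N-O(H/W)=\gamma_N-O(1/N)$.

We arrange most of the windows into well separated blocks. Put $\alpha(u)=\lfloor\log u/\log(2r)\rfloor$, and delete the windows for which $N\mid\alpha(u)$. A \emph{block} is the union of the remaining windows with a given value of $\lfloor\alpha(u)/N\rfloor$. If $u<u'$ belong to different blocks, then $\alpha(u')\ge\alpha(u)+2$, so $u'>2ru\ge r(u+1)$. Consequently,
\begin{equation}\label{sep}
p'>p^r\quad\text{whenever $p'$ lies in a later block than $p$.}
\end{equation}
Let $\mathcal U'$ consist of those $\bu\in\mathcal U$ whose windows lie in $r-1$ different blocks. The sum of $1/u$ is $(1/N+o(1))T$ over the deleted windows and $O_N(1)$ over each block. Hence $\sum_{\bu\in\mathcal U'}M_{\bu}\ge(1-O(1/N))\pi_r(n)$. Let
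\[A=\{cP:\ \bu\in\mathcal U',\ (\bx,h)\text{ is a cell},\ P\in\mathcal P(\bu,\bx,h),\ c\in\chi(\bx,h)\}.\]
By \eqref{range} we have $A\seq[n]$. The prime factors of $P$ exceed $c$, so each element has only one such representation. Thus \eqref{count} gives $|A|\ge(\gamma_N-O(1/N))\pi_r(n)$.

It remains to check property $P_{k,d}$. Suppose that the product of distinct elements $a_1,\dots,a_k\in A$ is a $d$-th power. Write $a_j=c_jP_j$, and let $e_j$ be the increasing tuple of the $r$ prime factors of $P_j$. Then $c_1\cdots c_k$ is a $d$-th power, and each prime occurs in a number of the $e_j$ which is divisible by $d$.

We regard the primes above $\sqrt n$ as one more block, and apply Lemma~\ref{lem-blocks}. Conditions (i) and (iii) are clear, and (ii) holds because $|\chi(\bx,h)|\le s$. Condition (iv) is clear for $i=r$. Suppose that it fails for some $i<r$. Then two members $(p_1,\dots,p_r)$ and $(p_1',\dots,p_r')$ agree after the $i$-th position, and $p_i'$ lies in a later block than $p_i$. By \eqref{sep},
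\[\frac{p_1'\cdots p_r'}{p_1\cdots p_r}\ge\frac{p_i'}{p_i^{\,r-1}}>p_i>\lambda^{H+r},\]
which contradicts \eqref{range}.

So all the $e_j$ meet the same $r$ blocks. As the tuples are increasing, each prime always occurs in the same position, and therefore each position takes at most $m$ values. Let $p\in I_z$ and $p'\in I_{z'}$ be two values in a position $i<r$. By \eqref{half}, each of them occurs in at least $d/s>m^{r-1}/2$ different tuples. There are at most $m^{r-1}$ ways to fill the other positions, so two of the $e_j$ contain $p$ and $p'$ respectively and agree elsewhere.

For any of our tuples, the index $y$ with $p_r\in I'_y$ equals $h$ plus the sum of the indices of the sets $I_j$ containing $p_1,\dots,p_{r-1}$. Comparing the two tuples, we get $|z-z'|\le H$. But the last $H$ sets $I_j$ of each window are not used in $A$. Hence $p$ and $p'$ lie in the same window.

We have shown that $a_1,\dots,a_k$ all belong to the same $\bu$. Then the tuples $(c_j,e_j)$ form a configuration in the blow-up of $\chi$ on the sets $V^{\bu}_{i,x}$ and $V^{\bu}_{r,y}$. This contradicts the admissibility of $\chi$, and \eqref{sandwich} is proved.

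\medskip
\emph{The constant.} For every fixed integer $c\ge1$,
\[\sum_{\substack{0\le h\le H\\ \lambda^h\ge c}}\frac1{N\lambda^h}\to\frac1c\qquad(N\to\infty).\]
If $C$ is good, then the pattern $\chi(\bx,h)=C\cap[\lambda^h]$ is admissible by Lemma~\ref{lem-good}~(1). This gives the lower bound in \eqref{cbounds}. Since $\{1\}$ is good, we have $c_{k,d}\ge1$. Conversely, the values of an admissible pattern are good, and so are their subsets. Hence $|\chi(\bx,h)|\le|\{i:\nu_i\le\lambda^h\}|$, which gives the upper bound in \eqref{cbounds}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Clearly $\nu_i\ge i$. If $[s]$ is good, then both sides of \eqref{cbounds} equal $1+\frac12+\dots+\frac1s$. Otherwise $\nu_s>s$, and $c_{k,d}$ is smaller. The set $[s]$ is good for $s\le3$ by Lemma~\ref{lem-good}~(2), and for $sm^r<k$ because then the $\mu_c$ cannot add up to $k$. If $s=4$ and $[4]$ is not good, then $\nu_4\ge5$ and $\{1,2,3,5\}$ is good, so both sides of \eqref{cbounds} equal $\frac{61}{30}$.

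For $m\le4$ we have $s=m-1$ if $m^r<2d$, and $s=1$ otherwise. This proves (1)--(3). If $d=m^r$, then $s=m-1$ and $sm^r<k$, which proves (4).
\end{proof}

\section{Concluding remarks and open problems}

The only multiple of $d$ not covered by Theorem~\ref{thm-main} is $k=d$, and here the argument given in \cite{FJKPS} for $d=3$ works in general. Fix $y$, and let $\sigma(x)$ be the largest size of a subset of $[x]$ which has property $P_{d,d}$ and consists of integers without a prime factor above $y$. This function is nondecreasing and bounded. We have $F_{d,d}(n)\le\sum_g\sigma(n/g)$, where $g\le n$ runs over the integers all of whose prime factors exceed $y$, and this sum is asymptotic to a constant times $n$. Restricting it to squarefree $g$ gives a lower bound for $F_{d,d}(n)$ and changes it by at most $n/y$. So $F_{d,d}(n)/n$ converges, and the limit is positive because the squarefree numbers have property $P_{d,d}$. Thus $F_{k,d}(n)$ has an asymptotic formula whenever $d\mid k$.

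We do not know whether the patterns coming from a single good set are always asymptotically optimal.

\begin{problem}
Is $c_{k,d}$ always equal to the lower bound in \eqref{cbounds}?
\end{problem}

Theorem~\ref{thm-d+1} determines the power of $\log n$, but not the smaller factors.

\begin{problem}
Does $n-F_{d+1,d}(n)$ have order $n(\log n)^{-\delta_d}(\log\log n)^{-3/2}$, like the number of entries in the corresponding multiplication table?
\end{problem}

We have not obtained an asymptotic formula when $d\nmid k$ and $k\ge d+2$. In this range it is shown in \cite{FJKPS} that $\liminf f_{k,d}(n)/n\ge0.828\dots$, and Tao \cite{Tao} suggested that this constant may be the true limit for $d=2$. It cannot be the limit for all $k$ and $d$.

To see this, let $d<k<2d$, and repeat the upper bound argument of Theorem~\ref{thm-d+1} with $k$ factors. Again each prime factor of $y$ divides exactly $d$ of the $b_i$, so $y\le n^{k/d}$, and each such prime divides some $y/b_i$. Thus, after $o(n)$ integers are removed, no member of a solution has a prime factor above $n^{k/d-1+o(1)}$. It follows that
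\[\liminf_{n\to\infty}\frac{f_{k,d}(n)}n\ge1-\rho\left(\frac d{k-d}\right),\]
where $\rho$ is Dickman's function. For $(k,d)=(7,5)$ the right-hand side is $0.869\dots$.

\begin{problem}
Does $F_{k,d}(n)/n$ converge when $d\nmid k$ and $k\ge d+2$?
\end{problem}

\end{document}
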